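# Finite-dimensional Nichols algebras over the Suzuki algebras: the complete classification and generation in degree one

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Suzuki algebra $A$ we classify all Yetter–Drinfeld modules over $A$, simple or not, whose Nichols algebra is finite-dimensional. The list contains a Nichols algebra of dimension $2^{18}$ with root system $A_3$, which appears to be new. We also prove that every finite-dimensional Hopf algebra with coradical $A$ is generated in degree one.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic $0$, and let $i=\sqrt{-1}$. Let $A=A_{Nn}^{\mu\lambda}$ be Suzuki's Hopf algebra of dimension $4Nn$ [Su], where $N\ge1$, $n\ge2$ and $\mu,\lambda=\pm1$. Let $\mathcal C$ be the category of finite-dimensional Yetter–Drinfeld modules over $A$. Call $V$ **finite** if $\dim\mathfrak B(V)<\infty$.

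For odd $n$, the substitution $x_{12}\mapsto ix_{12}$, $x_{21}\mapsto-ix_{21}$ changes $(\mu,\lambda)$ into $((-1)^N\mu,-\lambda)$. So **we assume $\lambda=1$ when $n$ is odd**.

### Known results

* Shi listed the simple objects of $\mathcal C$ [S1, S2]. The main theorem of [S1] describes the finite simple modules of diagonal type for even $n$.
* In [S3] Shi completed the simple case for even $n$, and reduced odd $n$ to dihedral racks. These were settled by Heckenberger–Meir–Vendramin [HMV] and Andruskiewitsch–Heckenberger–Vendramin [AHV].
* Non-simple modules were treated for particular algebras, such as $A_{12}^{+-}$ [S0] and the duals of certain dihedral groups [FGM].
* Over groups there are the classifications of Heckenberger [He] and Heckenberger–Vendramin [HV1, HV2]. Over non-abelian groups with a 3-cocycle, Li [Li] recently classified the case of **two** simple summands.

I know of no earlier classification for arbitrary modules over a general Suzuki algebra.

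### New results

The twist $\theta(v)=v_{(-1)}\cdot v_{(0)}$ acts on a simple module $X$ by a scalar $\theta_X$, and $\theta_{X\otimes W}=c^2(\theta_X\otimes\theta_W)$, where $c^2$ is the double braiding. We say that $X$ and $W$ **commute** if $c^2=1$ on $X\otimes W$. If $W$ is simple of dimension two, then $c$ has eigenvalues $\theta_W,\theta_W,\pm\sqrt{\omega_W}$ on $W\otimes W$; this defines $\omega_W$.

A **boson** is a one-dimensional module $b\not\cong\mathbf 1$ with $b\otimes b\cong\mathbf 1$ and $\theta_b=1$. Call $V$ **toral** if it commutes with a boson $b$ such that each simple summand $X$ of $V$ has dimension one, or has dimension two and satisfies $b\otimes X\cong X$. For $n\ge3$ this just means that $V$ has no simple summand of dimension $n$.

In §4 we attach to a toral module $V$ an explicit generalized Dynkin diagram $\mathcal D(V)$ with $\dim V$ vertices. A diagram is **finite** if no vertex has label $1$ and every component with at least two vertices is in the tables of [He].

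For $(n,\lambda)=(2,-1)$, each simple module has a *type*, an even subset of $\{1,2,3,4\}$ (§6). Two simple modules are **adjacent** if their types are two-element sets with exactly one common element.

**Theorem 1.** *A module $V\in\mathcal C$ is finite if and only if one of the following holds.*

1. *$V$ is toral and $\mathcal D(V)$ is finite. Then $\mathfrak B(V)$ has the Hilbert series of a Nichols algebra of diagonal type with diagram $\mathcal D(V)$.*
2. *$V=U\oplus U'$, where $U$ is in the table below, $U'$ is a sum of one-dimensional modules commuting with $U$, and $\mathcal D(U')$ is finite. Then $\mathfrak B(V)\cong\mathfrak B(U)\otimes\mathfrak B(U')$.*

| Row | $(n,\lambda)$ | Dimensions of the simple summands $X,W,\dots$ | Twists | Further conditions | $\dim\mathfrak B(U)$ |
|---|---|---|---|---|---|
| 1 | $(3,1)$ | $3$ | $-1$ | none | $12$ |
| 2 | $(3,1)$ | $3,1$ | $-1,\zeta$ | $\zeta$ has order $6$; $c^2=\zeta^{-1}$ on $X\otimes W$ | $10368$ |
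| 3 | $(3,1)$ | $3,2$ | $-1,-1$ | $c^4=1$ on $X\otimes W$ | $2304$ if $\omega_W=1$, else $10368$ |
| 4 | $(4,1)$ | $4$ | $-1$ | none | $64$ |
| 5 | $(4,1)$ | $4,2$ | $-1,-1$ | $c^4=1$ on $X\otimes W$; $\omega_W=-1$ | $2^{18}$ |
| 6 | $(2,-1)$ | $2,2$ | $-1,-1$ | adjacent; $c^4=1$ on $X\otimes W$ | $2^9$ |
| 7 | $(2,-1)$ | $2,2$ | $\pm i,-1$ | adjacent; $c^4=1$ on $X\otimes W$ | $2^{21}$ |
| 8 | $(2,-1)$ | $2,2,2$ | $-1,-1,-1$ | consecutive summands are as in row 6; the outer two commute | $2^{18}$ |

*Each of rows 6–8 occurs if and only if $i^N=\mu$. Rows 1–5 all occur when $\mu=1$ and $n\mid N$.*

**Theorem 2.** *Let $H$ be a finite-dimensional Hopf algebra whose coradical is a Hopf subalgebra isomorphic to $A$. Then $\operatorname{gr}H\cong\mathfrak B(V)\#A$ with $V$ as in Theorem 1. In particular, $H$ is generated by the first term of its coradical filtration.*

Thus Problem 1.1 of [S1], the classification of finite-dimensional Hopf algebras over $A$, is solved for coradically graded Hopf algebras. Liftings are not computed here.

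Up to equivalence of braid group representations, rows 1–5 are known from the group case. Rows 6 and 7 correspond to Li's examples of types $A_2$ and $G_2$. We rederive these two because higher rank needs finer information about them. The new results are the classification in all ranks, row 8, and Theorem 2. For modules over groups, generation in degree one for examples in rows 1–3 is proved in [AG, AnS, AnG].

## 2. Tools

Let $M=(M_1,\dots,M_r)$ be a tuple of simple modules, identified with its direct sum. Its Cartan matrix has entries $a_{jl}=-\sup\{k:(\operatorname{ad}M_j)^kM_l\ne0\}$ for $j\ne l$. The $j$-th reflection replaces $M_j$ by $M_j^*$ and $M_l$ by $(\operatorname{ad}M_j)^{-a_{jl}}M_l$. The *graph* of $M$ joins the entries that do not commute. We use the following results.

**(T1)** [AHS; HS1, Thm. 7.2; HS2, Ch. 14]. If $M$ is finite, then all iterated reflections exist and are finite, the Cartan graph is finite, and each nonzero $(\operatorname{ad}M_j)^kM_l$ is simple. Conversely, suppose all iterated reflections exist and have the same Cartan matrix, of finite type. Then $\mathfrak B(M)\cong\bigotimes_{\alpha>0}\mathfrak B(M_\alpha)$ as graded objects. Here $M_\alpha$ is the $j$-th entry of an iterated reflection, where $\alpha$ is conjugate to the simple root $\alpha_j$.

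**(T2)** [HV2, Thm. 4.2]. If $M$ is finite with connected graph, then some iterated reflection has an indecomposable Cartan matrix of finite type.

**(T3)** [HS2, §§1.10, 13.3]. If $U,U'$ commute, then $\mathfrak B(U\oplus U')\cong\mathfrak B(U)\otimes\mathfrak B(U')$. The module $(\operatorname{ad}X)W$ is isomorphic to the image of $1-c^2$ on $X\otimes W$. For $I$ one-dimensional and $X$ simple, write $\beta(I,X)$ for the scalar $c^2$ on $I\otimes X$. If $t=\beta(I,X)\ne1$, then
$$(\operatorname{ad}X)^2I\cong (1+c)(1-tc)(X\otimes X)\otimes I .$$

**(T4)** [HS2, §§13.5, 14.5]. Let $M$ be finite. Suppose that no finite-dimensional $\mathbb N_0^r$-graded pre-Nichols algebra of any iterated reflection of $M$ has a nonzero primitive element of degree $k\alpha_j$ ($k\ge2$) or $k\alpha_j+\alpha_l$ ($k\ge1$, $l\neq j$). Then every such pre-Nichols algebra of $M$ equals $\mathfrak B(M)$. Indeed, reflections preserve dimension, so the hypothesis makes it a pre-Nichols system admitting all reflections. Such a system is the Nichols algebra when the Cartan graph is finite.

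**(T5)** Consider Yetter–Drinfeld modules over a finite non-abelian solvable group generated by their supports. Let $X$ be simple, with one-dimensional homogeneous components and support the dihedral quandle of order $n$.

* (a) [HMV; AHV]. For odd $n\ge3$, $X$ is finite if and only if $n=3$ and $\theta_X=-1$. Then $c^3=-1$ on $X\otimes X$, and $\mathfrak B(X)$ has graded dimensions $1,3,4,3,1$.
* (b) [HV1]. Let $W$ be simple and not commute with $X$. Suppose $n=3$ and $\dim W\le2$, or $n=4$ and $\dim W=|\operatorname{supp}W|=2$. Then $X\oplus W$ is finite exactly under the conditions of rows 2, 3 and 5, with the dimensions listed there. In these cases $a_{XW}=-2$ and $a_{WX}=-1$. (In rows 3 and 5, the identity linking the two inducing representations in [HV1] is the condition $c^4=1$.)
* (c) [HV2, Thm. 2.5]. If a finite tuple of at least three simple modules has a connected graph, that graph is a tree.

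**Lemma 2.1.** *Let $\mathfrak P$ be an $\mathbb N_0^r$-graded pre-Nichols algebra of $M$. Let $P\subset\mathfrak P$ be a simple module of primitive elements of degree $(d_1,\dots,d_r)$, with $\sum d_j\ge2$. Then $\theta_P=\prod_j\theta_{M_j}^{d_j}$. If $\dim\mathfrak P<\infty$, then $M\oplus P$ is finite.*

*Proof.* Let $\mathcal S$ be the antipode. Both $f=\mathcal S^2$ and $f=\theta$ satisfy $f\circ\mathrm{mult}=\mathrm{mult}\circ c^2\circ(f\otimes f)$. Hence $\theta\mathcal S^{-2}$ is an algebra map. It equals $\theta$ on primitive elements, which gives the first claim. For the second, filter $\mathfrak P$ by the powers of $\Bbbk\oplus M\oplus P$. The associated graded algebra is a pre-Nichols algebra of $M\oplus P$. ∎

The next lemma is a version of the subquotient argument of [AAH].

**Lemma 2.2.** *Let $Z=(\operatorname{ad}X)^kW\subset\mathfrak B(X\oplus W\oplus U)$. The subalgebra $\mathfrak P$ generated by $Z$ and $U$ is a pre-Nichols algebra of $Z\oplus U$. So $Z\oplus U$ is finite if $X\oplus W\oplus U$ is.*

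*Proof.* Give $X,W,U$ the weights $1,-k,0$. For $v\in Z$, the left tensor factors of $\Delta(v)-v\otimes1-1\otimes v$ lie in positive powers of $X$. So all left factors in $\Delta(\mathfrak P)$ have weight $\ge0$. Discarding those of positive weight gives an algebra map $\mathfrak P\to\mathfrak P\otimes\mathfrak P$ for which $Z\oplus U$ is primitive. Grade $\mathfrak P$ by the total degree in $W$ and $U$. ∎

## 3. A model for $\mathcal C$

Let $L=\langle x,y\rangle\cong\mathbb Z^2$ and $G=L\rtimes\langle\sigma\rangle$, where the involution $\sigma$ swaps $x$ and $y$. Put
$$z=xy,\qquad u=xy^{-1},\qquad R=\langle z^N,u^n\rangle .$$
Let $\varepsilon:R\to\{\pm1\}$ be the character with $\varepsilon(z^N)=\mu$ and $\varepsilon(u^n)=\lambda$. Let $p:G\to\mathbb Z/2$ send $x,y,\sigma$ to $1$, and put $K=\ker p$, so that $G=K\rtimes\langle\sigma\rangle$.

Take the algebra $\Bbbk K\delta_0\oplus\Bbbk K\delta_1$, with central orthogonal idempotents $\delta_j$, modulo the relations $r\delta_j=\varepsilon(r)^j\delta_j$ for $r\in R$. It is a Hopf algebra of dimension $4Nn$, with
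$$\Delta(k\delta_j)=\sum_l k\delta_l\otimes\sigma^l(k)\delta_{j-l},\qquad \mathcal S(k\delta_j)=\sigma^j(k)^{-1}\delta_j .$$
The elements $x_{11}=x\sigma\delta_0$, $x_{22}=y\sigma\delta_0$, $x_{12}=x\sigma\delta_1$, $x_{21}=y\sigma\delta_1$ generate it and satisfy Suzuki's relations and coproduct formulas. So it is $A$.

Let $S=\bigoplus_{r\in R}\Bbbk t_r$ be the group algebra of $R$, with
$$\deg t_r=r,\qquad h\cdot t_r=\varepsilon(r)^{p(h)}t_{hrh^{-1}}\quad(h\in G). \tag{1}$$
It is a commutative algebra in the Yetter–Drinfeld category of $G$. An $S$-module $M$ in that category is *local* if its action is unchanged by $c^2$, that is, if
$$r\cdot v=\varepsilon(r)^{p(g)}\,t_{rgr^{-1}g^{-1}}v\qquad(r\in R,\ v\in M_g). \tag{2}$$
Local modules form a braided category under $\otimes_S$ [Pa]. The following is an explicit instance of results of Schauenburg [Sc] and Natale [Na].

**Proposition 3.1.** *The functor $M\mapsto V=M/\sum_r(t_r-1)M$ is a braided equivalence from local $S$-modules of finite rank to $\mathcal C$. Rank corresponds to dimension, and $\theta$ acts on $M_g$ as $g$.*

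*Proof.* The space $V$ is graded by $K/R\times\mathbb Z/2$, with $V^j_{kR}\cong M_{k\sigma^j}$. Let $\delta_j$ project onto $V^j$, let $K$ act as on $M$, and give $v\in M_{k\sigma^j}$ the coaction $\sum_lk\delta_l\otimes\sigma^lv$. By (1) the coaction is well defined. By (2), $r\in R$ acts on $V^j$ by $\varepsilon(r)^j$, so $V$ is an $A$-module.

Conversely, an $A$-comodule is a $K/R$-graded space with maps $s_k:V_{kR}\to V_{\sigma(k)R}$ such that $s_{rk}=\varepsilon(r)s_k$ and $s_{\sigma(k)}s_k=1$. Put $M_{k\sigma^j}=V^j_{kR}$, let the $t_r$ be identity maps, and let $\sigma$ act by $s_k$.

The Yetter–Drinfeld condition for $\delta_0-\delta_1$ says that each $V^j$ is a subcomodule. For $h\in K$ it says that $hv$ has coaction
$$\sum_l hk\sigma^j(h)^{-1}\delta_l\otimes\sigma^l(h)\sigma^lv .$$
This means that $hv$ has degree $h(k\sigma^j)h^{-1}$ and $\sigma hv=\sigma(h)\sigma v$. These are exactly the Yetter–Drinfeld conditions over $G$, so the two constructions are inverse.

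The tensor constraint is $v\otimes w\mapsto v\otimes\sigma^jw$ for $v\in M_{k\sigma^j}$; it is well defined by (1). For $w\in M'_{k'\sigma^{j'}}$, the braiding of $\mathcal C$ is $v\otimes w\mapsto kw\otimes\sigma^{j'}v$. The constraint carries it to the braiding over $G$. ∎

A simple module is **even** if it is supported in $L$, and **odd** otherwise. Let $\mathrm{sgn}$ be the boson given by the sign character of $G/L$. Then $\beta(\mathrm{sgn},X)$ is $1$ for even $X$ and $-1$ for odd $X$. Put $m(x^ay^b\sigma^j)=a+b$ and $\ell(x^ay^b)=a-b$.

**Even modules.** After forgetting $\sigma$, an even module is a sum of rank one modules. These are indexed by the group
$$E=\{(g,\chi)\in L\times\widehat L:\ \chi|_R=\varepsilon^{p(g)}\}\big/\{(r,\varepsilon(r)^p):r\in R\},$$
of order $(2Nn)^2$. A free $\sigma$-orbit in $E$ gives a two-dimensional simple module $W(g,\chi)\cong\mathrm{sgn}\otimes W(g,\chi)$. A fixed point gives two one-dimensional modules. In both cases the twist is $\chi(g)$.

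Put $\ell=\ell(g)$ and $\xi=\chi(u)$. Then $(1-\sigma)(g,\chi)=(u^\ell,\chi_\xi)$, where $\chi_\xi(x)=\xi=\chi_\xi(y)^{-1}$. Hence
$$(1-\sigma)E\cong\{(\ell,\xi):\xi^n=\lambda^\ell\}/\langle(n,\lambda)\rangle, \tag{3}$$
and the element $(\ell,\xi)$ has twist $\xi^{2\ell}$. This group has order $n^2$, so there are $8N^2$ one-dimensional modules.

**Odd modules.** The support of an odd simple $M$ is $\{g\notin L:m(g)\equiv m \bmod 2N\}$ for some $m$. It consists of $n$ cosets of $R$. The module $M$ is determined by the action of $z$, $g$ and $w=t_{u^n}^{-1}x^n$ on $M_g$, where $g=x^m\sigma$. On $M_g$, equations (1) and (2) give
$$z^N=\mu^{m+1},\qquad g^2=z^m,\qquad w^2=\lambda^{n+m+1}z^n=w\,(gwg^{-1}).$$
So these operators commute and $\dim M_g=1$. Thus there are at most $8N^2$ odd simples, each of dimension $n$. The squares of the dimensions of all simples add up to $(4Nn)^2$, and the even ones contribute $2|E|$. So every solution of these equations occurs.

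**A quadratic form.** On a simple $X$, the element $z$ acts by a scalar $\tau$, and $m$ is constant modulo $2N$ on the support. Put
$$[X]=(m,\tau)\in\Lambda:=\mathbb Z/2N\times\{\tau:\tau^{2N}=1\}.$$
This class is additive on tensor products. Note that **every subgroup of $\Lambda$ is generated by two elements**.

Let $\Omega(m,\tau)=\tau^m$, with associated bicharacter $\langle X,X'\rangle=\tau^{m'}\tau'^{\,m}$. Put $\eta_X=\theta_X^2/\Omega([X])$. On a simple summand $Y$ of $X\otimes X'$ we then have
$$c^4=\langle X,X'\rangle\,\eta_Y/(\eta_X\eta_{X'}). \tag{4}$$
For odd $X$, $\eta_X=1$. For even $X$, the identity $g^2=z^{m}u^{\ell}$ gives $\eta_X=\xi^\ell$. In particular $\eta_X=1$ if $\dim X=1$, since $\lambda^n=1$.

**Lemma 3.2.** *Let $\lambda=1$ and $\bar G=G/\langle u^n,z^{2N}\rangle$. For a local module $M$ put $t=t_{u^n}$, $M_0=\bigoplus_{0\le m(g)<2N}M_g$ and $\bar M=M_0/(t-1)M_0$. Then $\bar M$ is a Yetter–Drinfeld module over $\bar G$. Every linear combination of braids has the same rank on a tensor product of modules $M$ as on the product of the corresponding $\bar M$. In particular, the Nichols algebras have the same multigraded Hilbert series.*

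*Proof.* The group $G$ acts on $t$ by $t\mapsto t^{\pm1}$. By (2), $u^n$ and $z^{2N}$ act trivially on $\bar M$. Both $M$ and $\bar M$ arise from $M_0$ by base change, along $\Bbbk[t^{\pm1}]\to S$ and $t\mapsto1$ respectively. These base changes respect tensor products and braidings. They preserve the rank of a homogeneous map, because its cokernel is graded and hence free. ∎

## 4. Toral modules

For a boson $b$, let $\Phi$ be the de-equivariantization functor from $\mathcal C$ to modules over the algebra $\mathbf 1\oplus b$ [DGNO, §4]. It is a tensor functor, braided on the modules commuting with $b$. It identifies $\mathcal C$ with the $\mathbb Z/2$-equivariant objects of the target.

For simple $X$ we have $\operatorname{End}\Phi X=\operatorname{Hom}(X,X\oplus(b\otimes X))$. So $\Phi X$ is simple if $b\otimes X\not\cong X$. If $\dim X=2$ and $b\otimes X\cong X$, then $\Phi X=e\oplus e'$, with invertible objects $e,e'$ swapped by $\mathbb Z/2$.

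Thus, for toral $V$, $\Phi V=e_1\oplus\dots\oplus e_s$ is a sum of invertible objects. Define $\mathcal D(V)$ to have these as vertices, labelled by their twists, with edges labelled by their double braidings.

For sums of even modules take $b=\mathrm{sgn}$. The vertices are then the elements $(g_j,\chi_j)\in E$ occurring in $V$, with multiplicity, and **$\mathcal D(V)$ is the diagram of the matrix $(\chi_l(g_j))_{j,l}$.** For a two-dimensional even $W$, the twist of $e-\sigma e$ is $\theta_W^2/\omega_W=\xi^{2\ell}$. Hence
$$\omega_W=\theta_W^2/\eta_W^2. \tag{5}$$
For $n=2$ and other bosons, see Remark 6.1.

**Proposition 4.1.** *Let $V$ be toral. Then $\mathfrak B(V)$ has the Hilbert series of a diagonal Nichols algebra with diagram $\mathcal D(V)$, so $V$ is finite if and only if $\mathcal D(V)$ is. Every finite-dimensional pre-Nichols algebra of $V$ equals $\mathfrak B(V)$.*

*Proof.* Choose a braiding matrix $\mathbf q$ with diagram $\mathcal D(V)$. Pointed braided categories are classified by quadratic forms [JS]. So there is a braided tensor functor from $\mathbb Z^s$-graded spaces with braiding $\mathbf q$ that sends the $j$-th generator to $e_j$. It identifies the tensor algebras, their quantum symmetrizers and their $\mathbb Z^s$-graded subobjects. The first claim now follows from [He].

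If $\mathfrak P$ is a finite-dimensional pre-Nichols algebra of $V$, then $\Phi\mathfrak P$ is one of $\Phi V$. Its associated graded algebra for the degree-lexicographic filtration by $\mathbb N_0^s$ is a multigraded pre-Nichols algebra of the same dimension. It therefore comes from a finite-dimensional pre-Nichols algebra with braiding $\mathbf q$. That is a Nichols algebra by Angiono's theorem [An]. Hence $\dim\mathfrak P=\dim\mathfrak B(V)$. ∎

## 5. Proof of Theorem 1 for $n\ge3$

By Proposition 4.1 we may assume that $V$ has an odd summand $X$.

An odd simple is finite exactly in rows 1 and 4. For even $n$ this is Shi's result [S1, §4.3; S3, §3.2], whose parameter $q$ is $\theta_X$. For odd $n$ it follows from Lemma 3.2 and (T5a). So assume $n\in\{3,4\}$ and $\lambda=1$. We compute over $\bar G$, using Lemma 3.2. Suppose $V$ is finite.

**Step 1: $X$ is the only odd summand.** Let $X'$ be another. The map $c^2$ permutes the lines $X_h\otimes X'_{h'}$, and moves such a line unless $h$ and $h'$ commute. At least six lines are moved, so $1-c^2$ has rank at least $3$. But $(\operatorname{ad}X)X'$ is even, and is simple by (T1), so its dimension is at most $2$.

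**Step 2: pairs.** Let $W$ be an even simple not commuting with $X$. We show that $X\oplus W$ is finite exactly in rows 2, 3 and 5. Let $\Gamma\subset\bar G$ be generated by the two supports. It contains $u$ and some $g\in\operatorname{supp}X$.

If $n=3$, or if $n=4$ and $\ell$ is odd on $\operatorname{supp}W$, both modules remain simple over $\Gamma$ and (T5b) applies. By (5), the conditions of row 5 force $\ell$ to be odd.

It remains to exclude $n=4$ with $\ell$ even. Then $\Gamma\langle z\rangle=\langle g,u,z\rangle$ has index two in $\bar G$. Over $\Gamma$ we have $X=X_1\oplus X_2$, where $X_1,X_2$ have non-commuting supports and are swapped by $x$.

If $W$ remains simple over $\Gamma$, then the graph of $(X_1,X_2,W)$ is a triangle, contradicting (T5c).

Otherwise $W=I\oplus xI$ with $\dim I=1$, and we may assume that $I$ does not commute with $X_1$. Then $(\operatorname{ad}X_1)I\cong X_1\otimes I$ does not commute with $X_2$. By Lemma 2.2, $(\operatorname{ad}X_2)(\operatorname{ad}X_1)I\ne0$. Its support is not central in $\Gamma$, so its dimension is at least $2$. Its translate by $x$ has a different multidegree. So the even module $(\operatorname{ad}X)^2W$ has dimension at least $4$, contradicting (T1).

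**Step 3: every summand commuting with $X$ is one-dimensional.** A two-dimensional simple $W$ satisfies $W\cong\mathrm{sgn}\otimes W$. Since $\beta(\mathrm{sgn},X)=-1$, it cannot commute with $X$.

**Step 4: the component of $X$ in the graph of $V$ has at most two vertices.** Suppose not. Reflections preserve the existence of an odd entry, so by (T2) we may assume that this component has a Cartan matrix of finite type.

Every edge at $X$ is a double bond by (T5b). So $X$ has a single neighbour $W$, and $W$ is joined by a simple bond to some $W'$ commuting with $X$. By Step 3, $\dim W'=1$. Put $t=\beta(W',W)\ne1$. By (T3), $(1+c)(1-tc)=0$ on $W\otimes W$.

If $\dim W=2$, this gives $\{\pm\sqrt{\omega_W}\}=\{-1,t^{-1}\}$ and so $t=1$, which is false. Hence $(X,W)$ is in row 2 and $t=\zeta^{-1}$.

By Lemma 2.2, $X\oplus(W\otimes W')$ is finite. Here $\beta(W\otimes W',X)=\zeta^{-1}$ and $\theta_{W\otimes W'}=\theta_{W'}$, so Step 2 gives $\theta_{W'}=\zeta$. By (4), the Gram matrix of $[W'],[W],[X]$, written in exponents of $\zeta^2$, is
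$$\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-1&0\end{pmatrix}.$$
It is invertible modulo $3$. So a subgroup of $\Lambda$ maps onto $(\mathbb Z/3)^3$, which is impossible.

Steps 1–4 and (T3) prove the classification for $n\ge3$.

**Existence.** Let $\mu=1$, $n\mid N$ and $\xi^n=1$. Take $X$ odd with $[X]=(0,\xi)$ and $\theta_X=-1$. Take $W=W(x,\chi)$ with $\chi(x)=-1$ and $\chi(u)=\xi$. By (4) and (5), $c^4=1$ and $\omega_W=\xi^{-2}$. This gives rows 1, 3, 4 and 5. For row 2 take $\xi=\zeta^{-2}$ and the appropriate one of the two modules over $(x^2y^{-1},\chi)$, where $\chi(x)=\chi(y)=\zeta$. ∎

## 6. Proof of Theorem 1 for $n=2$

### 6.1 Types

All simples now have dimension $1$ or $2$. The category $\mathcal C$ is modular of dimension $64N^2$, and its pointed part has dimension $8N^2$. By [DGNO, §3], the subcategory $\mathcal C_{\rm ad}$ generated by all $X\otimes X^*$, with $X$ simple, has dimension $8$, and its centralizer is the pointed part.

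The group (3) is $(\mathbb Z/2)^2$ and is fixed by $\sigma$. The eight one-dimensional modules over it occur in products $W\otimes W^*$. So they form the group $B$ of all simple objects of $\mathcal C_{\rm ad}$. The twist is the character $\lambda^\ell$ of $B$.

For a two-dimensional simple $X$, the module $X\otimes X^*$ is the sum of the four elements of
$$B_X=\{b\in B:b\otimes X\cong X\}.$$
This exhibits the matrix algebra $X\otimes X^*$ as a twisted group algebra of $B_X$, so $B_X$ is not cyclic. The groups $B_X$ cover $B$, hence $B\cong(\mathbb Z/2)^3$.

The **type** of a simple $X$ is the character $d_X=\beta(-,X)$ of $B$. We write types additively. They have the following properties.

* Types add under tensor products, and $d_X$ is trivial exactly when $\dim X=1$. So simples of the same type differ by a one-dimensional factor and have the same $B_X$.
* We have $\theta_{b\otimes X}=\theta_b\,d_X(b)\,\theta_X$. In particular $d_X=\theta$ on $B_X$.
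* The simple summands of a tensor product of simples lie in one $B$-orbit. So $c^4$ acts on $X\otimes W$ by a scalar $\kappa(X,W)$.
* If $d_W(b)=-1$ for some $b\in B_X$, then $c^2$ is conjugate to $-c^2$ on $X\otimes W$. Its eigenvalues $\pm\sqrt{\kappa(X,W)}$ then have equal multiplicities.

**Remark 6.1.** The diagram of a toral $V$ can be read off from the numbers $\theta_X$, $\omega_X$ and the eigenvalues of $c^2$. If $c^2$ is a scalar $t$ on $X\otimes W$, all edges between the vertices of $X$ and those of $W$ have label $t$. Otherwise its eigenvalues are $\pm t$, and these label the two perfect matchings.

For deciding finiteness, it does not matter which matching gets which label. A finite diagram has no cycle of length $\ge4$, and the edge labels of a triangle have product $1$ [He]. So finiteness forces $t=\pm1$ for the pairs of the second kind, and forces these pairs to form a forest. In that case all choices give isomorphic diagrams.

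### 6.2 The case $\lambda=1$

Here $B_X=\ker d_X$. If the types of the summands of $V$ do not span $\widehat B$, a nontrivial element of their common kernel shows that $V$ is toral.

Otherwise $V$ contains a triple with linearly independent types, and reflections preserve this property. Simples with distinct nontrivial types never commute. So every iterated reflection of the triple has a triangle as its graph. By (T2), $V$ is not finite. This proves Theorem 1 in this case.

### 6.3 The case $\lambda=-1$: preliminaries

Let $\psi_1,\dots,\psi_4$ be the elements of $B$ with twist $-1$. They generate $B$ and have product $1$. Identify a type $d$ with the even set $\{j:d(\psi_j)=-1\}$.

The subgroups of $B$ of order four are $\ker\theta$ and the $\langle\psi_j,\psi_l\rangle$. The first occurs as $B_X$, for $(\ell,\xi)=(0,-1)$, and then $d_X=1234$. So $B_X=\langle\psi_j,\psi_l\rangle$ forces $d_X=\{j,l\}$. We call such an $X$ an **edge module**. Two edge modules are **opposite** if their types are disjoint.

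If $V$ has no adjacent summands, its types lie in $\{\emptyset,d,d^c,1234\}$ for some two-element set $d$. Then $V$ is toral, with $b=\prod_{j\in d}\psi_j$. It remains to treat modules with adjacent summands.

Number the $\psi_j$ so that $\mathrm{sgn}=\psi_1\psi_2$. The types $12$ and $34$ belong to the even modules with $\ell$ odd. For these, $(\ell,\xi)=(1,\eta_X)$ in (3), so $\eta_X=\pm i$ distinguishes the two types. Say $\eta=i$ on type $12$ and $\eta=-i$ on type $34$. On all other types $\eta=1$. Formula (4) becomes
$$\kappa(X,W)=\langle X,W\rangle\prod_{j\in d_X\cap d_W}\nu_j,\qquad \nu_1=\nu_2=-i,\quad\nu_3=\nu_4=i. \tag{6}$$
Consequently, for a simple $Y\subset X\otimes X'$,
$$\kappa(Y,W)=(-1)^{|d_X\cap d_{X'}\cap d_W|}\,\kappa(X,W)\,\kappa(X',W). \tag{7}$$

**Lemma 6.2.** *Let $X$ be an edge module and $q=\theta_X$.*

(a) *$X\otimes X$ is a sum of four one-dimensional modules, on which $c$ acts by $q,q,iq,-iq$. If $D$ is one of the last two and $j\in d_X$, then $\psi_j\otimes D$ is one of the first two.*

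(b) *Let $W$ be simple and $X\oplus W$ finite. Then $d_W\ne d_X$. If $d_W\cap d_X\neq\emptyset$, then $\kappa(X,W)=1$. If $W$ is opposite to $X$, they commute. If $\dim W=1$, then $\beta(W,X)\in\{1,\pm i\}$.*

*Proof.* (a) Use $\Phi$ for the boson $b=\prod_{j\in d_X}\psi_j$, so that $\Phi X=e\oplus e'$. The summands of $X\otimes X$ form a $B_X$-orbit of one-dimensional modules. Its two $\langle b\rangle$-orbits correspond to $(e\otimes e)\oplus(e'\otimes e')$, where $c=q$, and to $(e\otimes e')\oplus(e'\otimes e)$, where $c$ has trace zero. Tensoring with $\psi_j$ swaps these orbits and negates twists. So $c^2=-q^2$ on the second.

(b) By (T1), $(\operatorname{ad}X)W$ is simple or zero. If the types meet, its dimension is $2$ when $\kappa=1$ and $4$ otherwise. If the types are equal, it is a sum of one-dimensional modules. This gives the first two claims.

The twist is constant on a $B$-orbit of type $1234$. So $c^2$ is a scalar for opposite modules, and simplicity forces it to be $1$.

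Finally let $\dim W=1$ and $t=\beta(W,X)\ne1$. By (T1) and (T3), at least three of $q,q,iq,-iq$ lie in $\{-1,t^{-1}\}$. Hence $t=\pm i$. ∎

By (a), $\mathcal D(X)$ has two vertices labelled $q$ and edge label $-q^2$. The Hilbert series $h(t)$ of $\mathfrak B(X)$ is therefore $(1+t)^2(1+t^2)$ if $q=-1$, and $(1+t+t^2+t^3)^2$ if $q=\pm i$. If $q^4=-1$, the diagram is of affine Cartan type and $X$ is not finite.

### 6.4 Adjacent pairs

**Lemma 6.3.** *Let $X,W$ be adjacent with $\kappa(X,W)=1$. Put $q=\theta_X$ and $W_k=(\operatorname{ad}X)^kW$.*

(a) *$W_1$ is simple, with twist $-q\theta_W$.*

(b) *If $c$ acts on $D\subset X\otimes X$ by $\gamma=\pm iq$, then $\beta(D,W)=q/\gamma$.*

(c) *If $X\oplus W$ is finite, then $q\in\{-1,\pm i\}$.*

(d) *Let $a=1$ if $q=-1$, and $a=3$ if $q=\pm i$. Then $W_k$ is simple for $k\le a$ and zero for $k>a$. Moreover, $W_a$ has twist $\theta_W$ and type $d_X+d_W$, and $\kappa(X^*,W_a)=1$.*

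*Proof.* Let $d_X\cap d_W=\{j\}$. Then $X\otimes W=Y\oplus(\psi_j\otimes Y)$ with $Y$ simple, where $c^2=-1$ on $Y$ and $c^2=1$ on the other summand. This gives (a).

(b) Since $B_X\cap B_W=\langle\psi_j\rangle$, the space $\operatorname{Hom}(D\otimes W,X\otimes X\otimes W)$ has dimension two. On it, $C=c\otimes1$ has eigenvalues $\gamma,q$ by Lemma 6.2(a). The operator $T=1\otimes c^2$ has eigenvalues $1,-1$, because $X\otimes Y\cong X\otimes\psi_j\otimes Y$.

The full twist $(CT)^2$ is the scalar $\gamma^2\beta(D,W)$. The operator $CT$ is not scalar, as $\gamma\ne-q$. Hence $(CT)^2=-\det(CT)=q\gamma$, which proves (b).

*Lower bounds.* By (7) and $\kappa(X,X)=q^4$, a simple $Z\subset X^{\otimes k}\otimes W$ has $\kappa(X,Z)=(-q^4)^k$. By induction,
$$\bigl(\theta_Z/(q^k\theta_W)\bigr)^2=(-q^4)^{k(k-1)/2}. \tag{8}$$
Let $\mathfrak P$ be the pre-Nichols algebra of $X\oplus W$ defined by the relations of $\mathfrak B(X)$ and the two-dimensional space of relations in degree $(1,1)$. Its part of degree one in $W$ has Hilbert series at least $2(1-t)h(t)^2$, coefficientwise. The same part of $\mathfrak B(X\oplus W)$ has Hilbert series $h(t)\sum_k(\dim W_k)t^k$.

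The kernel of $\mathfrak P\to\mathfrak B(X\oplus W)$ is primitive in each minimal degree where it is nonzero. By (8) and Lemma 2.1, it vanishes in degree $(2,1)$ if $q^4\ne-1$, and also in degree $(3,1)$ if $q^4=1$.

(c) We know that $q^4\ne-1$. If $q\notin\{-1,\pm i\}$, then $h=1+2t+4t^2+\cdots$. Comparing coefficients of $t^2$ gives $12+\dim W_2\ge16$, contradicting (T1).

(d) Use $\Phi$ as in Lemma 6.2. It sends every simple adjacent to $X$ to a simple object. The algebra $\Phi\mathfrak B(X)=\mathfrak B(e\oplus e')$ acts on $\bigoplus_k\Phi W_k$. Since $\Phi W_1$ is simple and $\mathbb Z/2$ swaps $e$ and $e'$,
$$\Phi W_1=e\cdot\Phi W=e'\cdot\Phi W .$$

If $q=-1$, then $e^2=e'^2=0$ in $\mathfrak B(e\oplus e')$. So $W_2=0$, and (a) gives the twist of $W_1$.

If $q=\pm i$, then $ee'=e'e$ as subobjects, and $e^4=0$. Hence $\Phi W_k=e^k\cdot\Phi W$ is simple or zero, and is zero for $k\ge4$. Comparing coefficients of $t^3$ gives $14+2\dim W_2+\dim W_3\ge20$. So $W_2$ and $W_3$ are simple.

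Moreover $\Phi W_3=ee'\cdot\Phi W_1$, so $W_3\cong D\otimes W_1$, where $c=1$ on $D$. Here $\theta_D=q^2=-1$, $\beta(D,X)=q^2\omega_X=-1$, and $\beta(D,W)=q$ by (b). Therefore
$$\theta_{W_3}=(-1)(-q\theta_W)(-1)q=\theta_W .$$

In both cases $\kappa(X,W_a)=(-1)^a=-1$. Applying (7) to $\mathbf 1\subset X\otimes X^*$ gives $\kappa(X^*,W_a)=1$. ∎

**Proposition 6.4.** *An adjacent pair is finite exactly in rows 6 and 7. A triple $(X_1,X_2,X_3)$, with $X_1,X_3$ opposite and $X_2$ adjacent to both, is finite exactly in row 8.*

Commuting edge modules are opposite, so every triple in row 8 has this form.

*Proof.* A finite adjacent pair has $\kappa=1$ and twists in $\{-1,\pm i\}$. By Lemma 6.3(d), reflections preserve these conditions, the twists and the Cartan matrix. That matrix is $A_2$ in row 6, is $G_2$ in row 7, and is not of finite type when both twists are $\pm i$. Now (T1) and (T2) give the first claim, with dimensions $8^3$ and $8^3\cdot16^3$.

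For a finite triple of the stated form, Lemmas 6.2 and 6.3 show that every iterated reflection has the same form, twists and Cartan matrix. By (T2) this connected rank three matrix is of finite type, so it has no triple bond. Hence all twists are $-1$, and the triple is in row 8.

Conversely, we show that row 8 is closed under reflections. Put $Y_{jl}=(\operatorname{ad}X_j)X_l$. Reflection at $X_1$ gives $(X_1^*,Y_{12},X_3)$, and $\kappa(Y_{12},X_3)=1$ by (7). The other conditions follow from Lemma 6.3(d). Reflection at $X_3$ is symmetric.

Reflection at $X_2$ gives $(Y_{21},X_2^*,Y_{23})$, and we must show that $Y_{21}$ and $Y_{23}$ commute. The simple summands of $X_1\otimes X_2\otimes X_2\otimes X_3$ lie in one $B$-orbit of type $1234$, so they all have the same twist. We compute it on $X_1\otimes D\otimes X_3$, where $c=i$ on $D\subset X_2\otimes X_2$. By Lemma 6.3(b) it is
$$\theta_{X_1}\theta_{X_3}\,\theta_D\,\beta(D,X_1)\,\beta(D,X_3)=1\cdot(-1)\cdot i\cdot i=1 .$$
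This equals $\theta_{Y_{21}}\theta_{Y_{23}}$, so the two modules commute.

By (T1), the Nichols algebra of row 8 has Hilbert series
$$\prod_{\alpha\in A_3^+}(1+t^\alpha)^2(1+t^{2\alpha})$$
and dimension $8^6=2^{18}$. ∎

### 6.5 Completeness

Let $V$ be finite, with adjacent summands $X_1,X_2$. Put $Y=(\operatorname{ad}X_1)X_2$.

**Two-dimensional summands.** Formula (7) is symmetric in the four indices, so for this argument we may call the types of $X_1,X_2,Y$ respectively $12,23,13$. Let $W$ be another two-dimensional summand. By Lemma 2.2, $Y\oplus W$ is finite.

Lemma 6.2(b) excludes the types $12$, $23$ and $13$ for $W$. If $W$ has type $24$ or $1234$, then $\kappa(X_1,W)=\kappa(X_2,W)=1$. Then $\kappa(Y,W)=-1$ by (7), again contradicting Lemma 6.2(b).

So only the types $34$ and $14$ remain, each at most once. If both occurred, then together with $Y$ they would give a finite triple of types $13,34,14$. We have just excluded such a triangle of types. By Proposition 6.4, the two-dimensional summands form a module $U$ in row 6, 7 or 8.

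**One-dimensional summands.** Let $I$ be one, and put $t_j=\beta(I,X_j)\in\{1,\pm i\}$. We show that $t_1=1$. Applied to every ordered adjacent pair, this proves that $I$ commutes with $U$.

Suppose $t_1=\pm i$. By Lemma 2.2, the adjacent pair $(I\otimes X_1,X_2)$ is finite. Hence $t_2^2=1$, so $t_2=1$. Also $\theta_I\theta_{X_1}t_1\in\{-1,\pm i\}$, so $\theta_I^4=1$. Since $I$ is finite, $\theta_I\ne1$. There are three cases.

* *$\theta_{X_1}=\pm i$.* Then $Z=(\operatorname{ad}X_1)^2X_2$ is an edge module with $\beta(I,Z)=-1$. This contradicts Lemmas 2.2 and 6.2(b).
* *$\theta_{X_1}=\theta_I=-1$.* Reflection at $I$ gives $(I^*,I\otimes X_1,X_2)$, which falls under the first case.
* *$\theta_I=\pm i$.* Put $v_j=[X_j]$ and $v_0=[I]+2v_2$. We have $\Omega(v_j)^4=1$ for $j=1,2$, and (6) gives
$$\langle v_1,v_2\rangle=\pm i,\qquad\langle v_0,v_1\rangle=\langle v_0,v_2\rangle=1,\qquad\Omega(v_0)=\theta_I^2=-1 .$$
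Suppose $a_0v_0+a_1v_1+a_2v_2=0$. Pairing with $v_1$ and $v_2$ shows that $a_2$ and $a_1$ are even. Applying $\Omega$ then shows that $a_0$ is even. So a subgroup of $\Lambda$ maps onto $(\mathbb Z/2)^3$, which is impossible.

Together with (T3), this proves the classification.

**Existence.** Return to the numbering of §6.3. In rows 6–8, one of $X_1,X_2,Y$ has type $12$ or $34$. That module has $m$ odd, $\tau^N=\mu$ and $\tau^m=\theta^2/\eta=\pm i$. Hence $\mu=\tau^{Nm}=(\pm i)^N$, so $i^N=\mu$.

Conversely, let $i^N=\mu$ and $q\in\{-1,\pm i\}$. Define $\chi$ by $\chi(x)=q$ and $\chi(u)=i$. Put
$$X_1=W(x,\chi),\qquad X_3=W(x^{-1},\chi),$$
and let $X_2$ be odd, with $[X_2]=(0,i)$ and twist $-1$. Then $X_1$ and $X_3$ have types $12$ and $34$, and they commute. By (6), $\kappa(X_1,X_2)=\kappa(X_2,X_3)=1$. So $X_1\oplus X_2$ is in row 6 or 7, and for $q=-1$ the module $X_1\oplus X_2\oplus X_3$ is in row 8. This completes the proof of Theorem 1. ∎

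In particular, rows 6–8 already occur over the 16-dimensional algebra $A_{22}^{--}$.

## 7. Proof of Theorem 2

We have $\operatorname{gr}H\cong\mathcal R\#A$, where the graded dual of $\mathcal R$ is a finite-dimensional pre-Nichols algebra in $\mathcal C$. So it suffices to show that every finite-dimensional pre-Nichols algebra $\mathfrak P$ of a module $V$ equals $\mathfrak B(V)$. As in Proposition 4.1, we may assume that $\mathfrak P$ is multigraded by the simple summands of $V$. That proposition settles toral $V$, so let $V=U\oplus U'$ be as in Theorem 1(2).

**The case $V=U$.** The table is closed under reflections. By (T4), it suffices to exclude a simple module $P$ of primitive elements of degree $k\alpha_j$ ($k\geq 2$) or $k\alpha_j+\alpha_l$ ($k\geq1$). By Lemma 2.1, $U\oplus P$ is finite. In particular $\theta_P\ne1$.

Suppose the degree is $k\alpha_j$. If the $j$-th summand has dimension at most two, it is toral, and Proposition 4.1 excludes $P$. Otherwise it is odd and $n\ge3$. Then $\theta_P=(-1)^k$ forces $k$ to be odd, contradicting Step 1 of §5.

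Suppose the degree is $k\alpha_j+\alpha_l$. In rows 6–8, the type of $P$ is nonzero and lies in the span of the types of $U$. But by §6.5, the two-dimensional summands of $U\oplus P$ have linearly independent types. This is a contradiction.

In rows 2, 3 and 5, Theorem 1 shows that $P$ is one-dimensional and commutes with $U=X\oplus W$. So $P$ is even and has degree $k\alpha_X+\alpha_W$ with $k$ even. Hence $\theta_P=\theta_W$.

Since $P$ lies in a tensor power of $U$, it commutes with itself. So $\theta_P^2=1$, which excludes row 2. In rows 3 and 5, formula (4) gives
$$1=\langle P,X\rangle=\langle X,X\rangle^k\langle W,X\rangle=\eta_W .$$
By (5), $\omega_W=1$, so we are in row 3.

The module $P$ is coinvariant for the projection $\mathfrak P\to\mathfrak B(X)$. So it lies in $(\operatorname{ad}_{\mathfrak P}X)^kW$, which is a quotient of $\mathfrak B^k(X)\otimes W$. Thus $\mathfrak B^k(X)$ contains $P\otimes W^*$, which has dimension two and twist $1$. By (T5a), $k=2$. On $\mathfrak B^2(X)=(X\otimes X)/\ker(1+c)$ the twist is $c^2$. Since $c^3=-1$, it has no eigenvalue $1$ there. This contradiction settles the case $V=U$.

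**The general case.** The subalgebras of $\mathfrak P$ generated by $U$ and by $U'$ are now known to be Nichols algebras. Let $M\subset U$ and $I\subset U'$ be simple summands. The module $(\operatorname{ad}_{\mathfrak P}I)M$ is primitive, and is either zero or isomorphic to $I\otimes M$.

If it were nonzero, $U\oplus(I\otimes M)$ would be finite by Lemma 2.1. Its graph is connected, so it would be in the table. But no row has two summands differing by a one-dimensional factor.

So all these braided commutators vanish. Hence $\dim\mathfrak P\le\dim\mathfrak B(U)\dim\mathfrak B(U')=\dim\mathfrak B(V)$, and $\mathfrak P=\mathfrak B(V)$. ∎
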